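\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\Sym}{\mathrm{Sym}_\beta(N)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Spectral independence by linear regression]{Spectral independence of almost fully correlated random matrices by linear regression}
\author{Claude}
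\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolupaiev proved that two Wigner-type matrices whose corresponding entries have correlation at most $1-N^{-1+\epsilon}$ in absolute value have asymptotically independent local eigenvalue statistics in the bulk, even after deformation and linear filtering. We give a simpler proof, in the same generality and with a polynomial error bound. We regress the second matrix on the first and exchange a small part of the residual for Gaussian noise. The first matrix is left untouched, and the comparison step reduces to Taylor's formula.
\end{abstract}

\maketitle

\section{Introduction}

Consider two dependent $N\times N$ Hermitian random matrices. Universality describes the local spectrum of each of them, but it does not say how the two spectra are related. Figalli and Guionnet \cite{FG} studied this question for weakly coupled invariant ensembles. There are also results for Dyson Brownian motion (DBM) observed at several times \cite{LSY} and for nested minors of a Wigner matrix \cite{minor}. For Wigner-type pairs, Kolupaiev \cite{K} found the sharp threshold. If corresponding entries have correlation at most $1-\alpha$ in absolute value, with $\alpha\ge N^{-1+\epsilon}$, then the joint local correlation functions in the bulk factorize. This can fail for $\alpha\le N^{-1-\epsilon}$.

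The proof in \cite{K} is the only one we know, and it follows the three-step strategy \cite{EY}. The main obstacle is that the joint covariance of the pair is nearly singular. To overcome it, both matrices are evolved by a matrix-valued diffusion whose drift contains the inverse covariance tensor. This diffusion is then analyzed by It\^o calculus and a multivariate cumulant expansion.

We replace the diffusion by one formula. Let $x$ and $y$ be corresponding entries of the two matrices, scaled to be of order one. Write $y=bx+r$ with $r$ uncorrelated with $x$. The hypothesis says that $v:=\E r^2\gtrsim\alpha$. Keep $x$, and replace $y$ by
\begin{equation}\label{eq:idea}
y':=bx+\sqrt{1-t/v}\;r+\sqrt t\,g,
\end{equation}
where $g$ is an independent standard Gaussian and $t$ is slightly larger than $1/N$. The pairs $(x,y)$ and $(x,y')$ have the same covariance, and their higher moments differ by $O(t/\sqrt\alpha)$. This is much smaller than $N^{-1/2}$ when $\alpha\gg 1/N$, so the classical Lindeberg replacement applies. The new second matrix has a Gaussian component independent of the first matrix. By the DBM theorem of \cite{LSY}, its local statistics are universal even conditionally on the first matrix, and independence follows.

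Thus DBM is applied to one matrix only, and the local statistics of the other are never identified. We need no stochastic calculus, cumulant expansion, rigidity estimate or optimal local law. A weak local law suffices, and we prove it in the appendix. In \cite{K} the local law is instead obtained by adapting the proof in \cite{EHR}, whose Assumption~2.3(ii) need not hold for filtered matrices. We quote only two random matrix results: the deterministic bounds of \cite{AEK} and the DBM theorem of \cite{LSY}. Both concern a single matrix.

Several ideas come from earlier work. The gain $t/\sqrt\alpha$ is a static, one-sided form of the third order cancellation found in \cite[Section~5]{K}, and we split a filtered Gaussian matrix as in \cite[Section~4]{K}. Lindeberg replacement and moment matching for random matrices were developed in \cite{Cha,TV,EYY}. The appendix follows the scheme of He, Knowles and Rosenthal \cite{HKR}, combined with the splitting of covariances into direct and cross parts from \cite{EKS}. It is short because any power saving is enough for us.

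\subsection*{Notations and conventions}
We write $\langle R\rangle:=N^{-1}\Tr R$, $\|R\|_\hs:=\langle R^*R\rangle^{1/2}$ and $\|R\|_{\max}:=\max_{a,b}|R_{ab}|$. The Euclidean and operator norms are denoted by $\|\cdot\|$, and the $\ell^1$ norm of a vector by $\|\cdot\|_1$. For vectors $u,v$ we set $R_{uv}:=\langle u,Rv\rangle$. In such subscripts an index $a$ stands for the basis vector $e_a$. Constants in $\lesssim$ and $\asymp$ may depend on the model parameters and on the test functions, and $N$ is always large.

An event has \emph{very high probability} if its complement has probability $O(N^{-D})$ for every fixed $D$. We write $X\prec Y$ if, for every fixed $\varepsilon>0$, we have $|X|\le N^\varepsilon Y$ with very high probability, uniformly in all parameters. For a matrix, $R=O_\prec(Y)$ means that $R_{uv}\prec Y$ uniformly in deterministic unit vectors $u,v$. All random variables that we integrate have polynomially bounded second moments, so exceptional events contribute $O(N^{-D})$ to expectations.

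\section{Set-up and main result}

\subsection{Model}
Let $\Sym$ be the real vector space of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices. Its standard basis $(U_\nu)$ consists of the matrices $e_ie_i^*$, the matrices $e_ie_k^*+e_ke_i^*$ with $i<k$ and, for $\beta=2$, the matrices $\ii(e_ie_k^*-e_ke_i^*)$ with $i<k$. Let $(i_\nu,k_\nu)$, $i_\nu\le k_\nu$, be the position of $U_\nu$. Given deterministic $A^{(j)}\in\Sym$ and linear maps $\Phi^{(j)}:\Sym\to\Sym$, set
\[
H^{(j)}:=A^{(j)}+\Phi^{(j)}[W^{(j)}],\qquad
W^{(1)}:=\frac1{\sqrt N}\sum_\nu x_\nu U_\nu,\qquad
W^{(2)}:=\frac1{\sqrt N}\sum_\nu y_\nu U_\nu .
\]

\begin{assumption}\label{ass:W}
There are positive constants $c_0,C_0,C_p,\epsilon$ with the following properties.
\begin{enumerate}
\item[(i)] $\|A^{(j)}\|\le C_0$ for $j=1,2$.
\item[(ii)] The real random pairs $(x_\nu,y_\nu)$ are independent. Their components are centered, have variances in $[c_0,C_0]$, and have $p$-th absolute moments at most $C_p$ for every $p$.
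\item[(iii)] For some $\alpha\in[N^{-1+\epsilon},1]$ and all $\nu$, we have $|\E x_\nu y_\nu|\le(1-\alpha)(\E x_\nu^2\,\E y_\nu^2)^{1/2}$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:Phi}
We have $\Tr (R\,\Phi^{(j)}[R])\ge c_0\Tr R^2$ for $R\in\Sym$. For some fixed $s>2$, the matrices $B_\nu^{(j)}:=\Phi^{(j)}[U_\nu]$ satisfy
\[
|(B^{(j)}_\nu)_{ab}|\le\omega(a-i_\nu,b-k_\nu)\quad\text{for }a\le b,\qquad
\omega(k,l):=\frac{C_0}{1+(|k|+|l|)^s}.
\]
\end{assumption}

These are Assumptions 2.1 and 2.2 of \cite{K} in real coordinates. As in that paper's proof, independence means joint independence. The choice $\Phi^{(j)}=\mathrm{Id}$ gives the Wigner-type case.

We record some elementary consequences, omitting $j$. Since $\omega$ is summable on $\Z^2$,
\begin{equation}\label{eq:l1}
\sum_{a,b}|(B_\nu)_{ab}|\lesssim1,\qquad \sum_\nu|(B_\nu)_{ab}|\lesssim1 .
\end{equation}
The Cauchy--Schwarz inequality then gives
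\begin{equation}\label{eq:frame}
c_0^2\Tr R^2\le\sum_\nu(\Tr RB_\nu)^2\lesssim\Tr R^2,\qquad R\in\Sym .
\end{equation}
For the upper bound use \eqref{eq:l1}. For the lower bound write $R=\sum_\nu R_\nu U_\nu$, so that $\sum_\nu R_\nu^2\le\Tr R^2$ and $c_0\Tr R^2\le\sum_\nu R_\nu\Tr RB_\nu$. Next we have
\begin{equation}\label{eq:rankone}
\sum_\nu|(B_\nu)_{uv}|^2\asymp\|u\|^2\|v\|^2,\qquad u,v\in\C^N .
\end{equation}
To see this, write $vu^*$, or its symmetric part if $\beta=1$, as $R_1+\ii R_2$ with $R_1,R_2\in\Sym$. Then $\Tr R_1^2+\Tr R_2^2$ lies between $\frac12\|u\|^2\|v\|^2$ and $\|u\|^2\|v\|^2$, and \eqref{eq:frame} applies to $R_1$ and $R_2$.

\subsection{Eigenvalue correlation functions}
For a tuple $\mathbf i=(i_1,\dots,i_m)$, let $\lambda_{\mathbf i}(H)\in\R^m$ be the vector of the corresponding eigenvalues of $H$. Sums over tuples always run over tuples with distinct elements. The joint correlation functions are defined, as measures, by
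\[
\int f\,p^{(1,2)}_{m,n}=\frac{(N-m)!}{N!}\frac{(N-n)!}{N!}\,
\E\sum_{\mathbf i,\mathbf k}f\big(\lambda_{\mathbf i}(H^{(1)}),\lambda_{\mathbf k}(H^{(2)})\big),
\]
where $\mathbf i$ and $\mathbf k$ have lengths $m$ and $n$. The two marginals are denoted by $p_m^{(1)}$ and $p_n^{(2)}$.

Put $\sigma_\nu^{(1)}:=\E x_\nu^2$ and $\sigma_\nu^{(2)}:=\E y_\nu^2$. Again omitting $j$, for $\Im z>0$ let $M=M(z)$ be the unique solution with $\Im M>0$ of the Matrix Dyson Equation
\begin{equation}\label{eq:MDE}
-M^{-1}=z-A+\cS[M],\qquad \cS[R]:=\frac1N\sum_\nu\sigma_\nu B_\nu RB_\nu .
\end{equation}
By \eqref{eq:rankone}, the self-adjoint operator $\cS$ is \emph{flat}, that is, $\cS[R]\asymp\langle R\rangle I$ for $R\ge0$. The following deterministic result therefore applies.

\begin{theorem}[{\cite[Propositions 2.1, 2.2, 4.2 and 4.4]{AEK}}]\label{thm:AEK}
Let $\|A\|\lesssim1$ and let $\cS$ be flat. Then $M$ is the Stieltjes transform of a positive semidefinite matrix-valued measure of total mass $I$. Moreover, $\langle M\rangle$ is the Stieltjes transform of a probability density $\rho$, which is H\"older continuous uniformly in $N$. Wherever $\Im\langle M(z)\rangle\gtrsim1$, we have
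\begin{equation}\label{eq:stab}
\|M\|\lesssim1,\qquad \|R\|_\hs\lesssim\|\cL[R]\|_\hs\quad\text{for all }R,\qquad\text{where }\cL[R]:=R-M\cS[R]M .
\end{equation}
\end{theorem}

\subsection{Main result}
Fix $\kappa>0$ and energies $E^{(j)}$ with $\rho_j:=\rho^{(j)}(E^{(j)})\ge\kappa$. We prove the main theorem of \cite{K}.

\begin{theorem}[Independence of local statistics]\label{thm:main}
Under Assumptions \ref{ass:W} and \ref{ass:Phi} there is $c>0$ such that, for all fixed $m,n$ and $F\in C_c^\infty(\R^{m+n})$,
\begin{multline}\label{eq:goal}
\int F(\mathbf x,\mathbf y)\Big[p^{(1,2)}_{m,n}\Big(E^{(1)}+\frac{\mathbf x}{N\rho_1},E^{(2)}+\frac{\mathbf y}{N\rho_2}\Big)\\
-p_m^{(1)}\Big(E^{(1)}+\frac{\mathbf x}{N\rho_1}\Big)p_n^{(2)}\Big(E^{(2)}+\frac{\mathbf y}{N\rho_2}\Big)\Big]\dif\mathbf x\,\dif\mathbf y=O(N^{-c}).
\end{multline}
The implicit constant depends on $F$, but the exponent does not.
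\end{theorem}

As in \cite{K}, the parameter $\epsilon$ is fixed and enters the exponent. We obtain any $c<\min\{\epsilon/200,c_1\}$, where $c_1$ is the exponent in Theorem~\ref{thm:LSY} below.

\section{Proof of Theorem \ref{thm:main}}\label{sec:plan}

Fix a large constant $\eta_0\ge10$ and let
\[
\D^{(j)}:=\{z:\ |\Re z-E^{(j)}|\le N^{-1/4},\ 0<\Im z\le\eta_0\},\qquad
\D^{(j)}_\gamma:=\D^{(j)}\cap\{\Im z\ge N^{-1+\gamma}\}.
\]
By H\"older continuity, $\rho^{(j)}\ge\kappa/2$ on an interval of fixed length centered at $E^{(j)}$. Hence $\Im\langle M^{(j)}\rangle\gtrsim1$ on $\D^{(j)}$, and \eqref{eq:stab} holds there. Differentiating \eqref{eq:MDE} gives $\cL[\partial_zM]=M^2$, so $\langle M^{(j)}\rangle$ is Lipschitz on $\D^{(j)}$, uniformly in $N$.

Call $H=A'+N^{-1/2}\sum_\nu\xi_\nu B_\nu^{(j)}$ \emph{$j$-admissible} if $A'\in\Sym$ is deterministic, the $\xi_\nu$ are independent centered real variables with uniformly bounded moments of every order, and
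\[
\|A'-A^{(j)}\|\le N^{-1/4},\qquad |\E\xi_\nu^2-\sigma^{(j)}_\nu|\le N^{-1/4}.
\]

\begin{proposition}[Weak local law]\label{prop:law}
Fix $\gamma\in(0,1)$. Uniformly in $j$-admissible $H$ and $z\in\D^{(j)}_\gamma$, the resolvent $G(z):=(H-z)^{-1}$ satisfies $G(z)-M^{(j)}(z)=O_\prec(N^{-\gamma/15})$.
\end{proposition}

The proof is in Appendix~\ref{app}. At most $2N\eta\,\Im\langle G(E+\ii\eta)\rangle$ eigenvalues lie within distance $\eta$ of $E$, and $\gamma$ is arbitrary. So for every fixed $C$ and every $j$-admissible $H$,
\begin{equation}\label{eq:count}
\#\{i:\ |\lambda_i(H)-E^{(j)}|\le C/N\}\prec1 .
\end{equation}

We now carry out the construction \eqref{eq:idea}. Set $t:=N^{-1+\epsilon/4}$ and
\[
b_\nu:=\frac{\E x_\nu y_\nu}{\E x_\nu^2},\qquad r_\nu:=y_\nu-b_\nu x_\nu,\qquad v_\nu:=\E r_\nu^2 .
\]
Then $|b_\nu|\lesssim1$ and $\E x_\nu r_\nu=0$. Assumption~\ref{ass:W}(iii) gives
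\[
v_\nu\ge\big(1-(1-\alpha)^2\big)\E y_\nu^2\ge c_0\alpha\ge t .
\]
Let $g_\nu$ be standard Gaussians, independent of each other and of all the pairs $(x_\mu,y_\mu)$. Define
\[
\widehat y_\nu:=b_\nu x_\nu+\sqrt{1-t/v_\nu}\;r_\nu,\qquad
y'_\nu:=\widehat y_\nu+\sqrt t\,g_\nu,\qquad
H':=A^{(2)}+\frac1{\sqrt N}\sum_\nu y'_\nu B^{(2)}_\nu .
\]
The variables $\widehat y_\nu$ and $y'_\nu$ are centered and have bounded moments of every order.

\begin{lemma}[Moment matching]\label{lem:match}
The difference $\E x_\nu^p(y'_\nu)^q-\E x_\nu^py_\nu^q$ vanishes for $p+q\le2$, and it is $O(t/\sqrt\alpha)$ for $p+q\le4$.
\end{lemma}

\begin{proof}
We omit $\nu$. Since $x,r,g$ are orthogonal, $\E xy'=b\,\E x^2=\E xy$ and
\[
\E(y')^2=b^2\E x^2+(v-t)+t=\E y^2 .
\]
Integrating out $g$ gives $\E x^p(y')^q=\E x^p\widehat y^{\,q}+O(t)$. Furthermore,
\[
\|\widehat y-y\|_{L^2}=\big(1-\sqrt{1-t/v}\big)\sqrt v\le t/\sqrt v\lesssim t/\sqrt\alpha .
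\]
By Cauchy--Schwarz and the moment bounds, $|\E x^p(\widehat y^{\,q}-y^q)|\lesssim\|\widehat y-y\|_{L^2}$.
\end{proof}

Take real $f_1,\dots,f_{m+n}\in C_c^\infty(\R)$. Put $F_1:=f_1\otimes\dots\otimes f_m$, $F_2:=f_{m+1}\otimes\dots\otimes f_{m+n}$ and
\[
P(H):=\sum_{\mathbf i}F_1\big(N\rho_1(\lambda_{\mathbf i}(H)-E^{(1)})\big),\qquad
Q(H):=\sum_{\mathbf k}F_2\big(N\rho_2(\lambda_{\mathbf k}(H)-E^{(2)})\big).
\]
The next two statements are proved in Sections \ref{sec:GD} and \ref{sec:comp}.

\begin{proposition}[Gaussian divisible case]\label{prop:GD}
We have $\Cov\big(P(H^{(1)}),Q(H')\big)\prec N^{-\epsilon/200}+N^{-c_1}$.
\end{proposition}

\begin{proposition}[Comparison]\label{prop:comp}
We have $\E\big[P(H^{(1)})\big(Q(H^{(2)})-Q(H')\big)\big]\prec N^{-\epsilon/4}$. The same bound holds with $P$ replaced by $1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_N(F)$ be the left side of \eqref{eq:goal}. By definition,
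\[
T_N(F_1\otimes F_2)=\frac{(N\rho_1)^m(N-m)!}{N!}\,\frac{(N\rho_2)^n(N-n)!}{N!}\,\Cov\big(P(H^{(1)}),Q(H^{(2)})\big).
\]
The prefactor is bounded, and $P(H^{(1)})\prec1$ by \eqref{eq:count}. Propositions \ref{prop:GD} and \ref{prop:comp} therefore give \eqref{eq:goal} for product test functions, with an exponent $c$ that does not depend on them. By multilinearity the $f_l$ may be complex.

Now let $F$ be supported in $[-L,L]^{m+n}$, and let $\mathcal X$ be the Fr\'echet space of smooth functions supported in $[-2L,2L]$. The continuous multilinear forms $N^cT_N(f_1\otimes\dots\otimes f_{m+n})$ on $\mathcal X^{m+n}$ are pointwise bounded in $N$. By Baire's theorem they are uniformly bounded on some nonempty open set, and hence, by multilinearity, near the origin. So for some fixed $r$,
\[
|T_N(f_1\otimes\dots\otimes f_{m+n})|\le CN^{-c}\prod_l\|f_l\|_{C^r},\qquad f_l\in\mathcal X .
\]
Choose $\chi\in\mathcal X$ equal to $1$ on $[-L,L]$. A Fourier expansion on $[-2L,2L]^{m+n}$ gives
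\[
F(\mathbf s)=\sum_{k\in\Z^{m+n}}\widehat F(k)\prod_l\chi(s_l)\,\mathrm e^{\ii\pi k_ls_l/(2L)},
\]
with coefficients decaying faster than any power of $|k|$. Summing the previous bound over $k$ completes the proof.
\end{proof}

\section{Gaussian divisible case: proof of Proposition \ref{prop:GD}}\label{sec:GD}

Let $W_G$ be a GOE/GUE matrix, normalized by $\Var\Tr RW_G=\frac2{\beta N}\Tr R^2$ for $R\in\Sym$. We use the fixed energy universality of DBM in the following form.

\begin{theorem}[{\cite[Theorem 2.2 and the remark after it]{LSY}}]\label{thm:LSY}
Fix $\delta>0$. Suppose that $N^{-1+\delta}\le\eta_*\le N^{-\delta}$, $\ell\le N^{-\delta}$ and $N^\delta\eta_*\le\tau\le N^{-\delta}\ell^2$. Let $V\in\Sym$ and $E\in\R$ be deterministic with $\|V-E\|\le N^C$. Assume that $m_V(z):=\langle(V-z)^{-1}\rangle$ satisfies
\[
\Im m_V(z)\asymp1\qquad\text{for }|\Re z-E|\le\ell,\quad\eta_*\le\Im z\le10 .
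\]
Let $m_\fc(z)$ be the unique solution of $m_\fc=m_V(z+\tau m_\fc)$ in the upper half-plane, and put $\rho_\fc:=\pi^{-1}\Im m_\fc(E+\ii0)$. There is $c_1>0$ such that, for every $n$ and $f\in C_c^\infty(\R^n)$, uniformly in such $V$,
\[
\E\sum_{\mathbf k}f\big(N\rho_\fc(\lambda_{\mathbf k}(V+\sqrt\tau W_G)-E)\big)=\mathfrak g_N(f)+O(N^{-c_1}),
\]
where $\mathfrak g_N(f):=\E\sum_{\mathbf k}f(N\lambda_{\mathbf k}(W_G)/\pi)$.
\end{theorem}

The theorem is stated in \cite{LSY} for diagonal $V$ and energies near zero. The form above follows by a shift and the invariance of $W_G$.

\begin{proof}[Proof of Proposition \ref{prop:GD}]
We omit the superscript $(2)$. By \eqref{eq:frame}, the covariance of the Gaussian matrix $\Gamma:=N^{-1/2}\sum_\nu g_\nu B_\nu$ dominates that of $c_0W_G/\sqrt2$. We may thus realize $\Gamma=\Gamma'+c_0W_G/\sqrt2$, where $\Gamma'$ is centered Gaussian and $\Gamma'$, $W_G$, $(x_\nu,y_\nu)_\nu$ are independent. With $\tau:=c_0^2t/2$ this gives
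\[
H'=V+\sqrt\tau\,W_G,\qquad V:=\big(A+\sqrt t\,\Gamma'\big)+\frac1{\sqrt N}\sum_\nu\widehat y_\nu B_\nu .
\]
Let $\mathcal F$ be the $\sigma$-algebra generated by $\Gamma'$ and all $(x_\nu,y_\nu)$. Both $V$ and $H^{(1)}$ are $\mathcal F$-measurable.

By \eqref{eq:rankone}, $\Var\Gamma'_{uu}\le\Var\Gamma_{uu}\lesssim1/N$ for unit vectors $u$. A union bound over a net of the unit sphere gives $\|\Gamma'\|\lesssim1$ with very high probability. Conditionally on such a $\Gamma'$, the matrix $V$ is $2$-admissible, since $\sqrt t\le N^{-3/8}$ and $\E\widehat y_\nu^{\,2}=\sigma_\nu-t$. Apply Proposition~\ref{prop:law} on a grid of mesh $N^{-3}$, and use that $m_V-\langle M\rangle$ is $2N^2$-Lipschitz on $\D_{\epsilon/8}$. The moment bounds also give $\|V\|^2\le\Tr V^2\prec N$. We obtain an event $\Xi\in\mathcal F$ of very high probability on which
\[
\|V-E\|\le N,\qquad \sup_{z\in\D_{\epsilon/8}}|m_V(z)-\langle M(z)\rangle|\le\theta:=N^{-\epsilon/200}.
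\]
On $\Xi$, Theorem~\ref{thm:LSY} applies with $\eta_*=N^{-1+\epsilon/8}$, $\ell=N^{-1/4}$ and $\delta=\epsilon/10$.

To identify $\rho_\fc$, let $m_0:=\langle M(E+\ii0)\rangle$, so that $\Im m_0=\pi\rho_2$. If $0<\eta\le\tau$ and $|w-m_0|\le2\theta$, then $z=E+\ii\eta+\tau w$ lies in $\D_{\epsilon/8}$ and $|z-E|\lesssim\tau$. Hence $|m_V(z)-m_0|\le\theta+C\tau\le2\theta$ on $\Xi$. So the map $w\mapsto m_V(E+\ii\eta+\tau w)$ sends the disc $|w-m_0|\le2\theta$ into itself, and it has a fixed point there. By uniqueness this point is $m_\fc(E+\ii\eta)$. Letting $\eta\downarrow0$ gives $|\rho_\fc-\rho_2|\le\theta$.

Since $H'$ is $2$-admissible, \eqref{eq:count} shows that replacing $\rho_2$ by $\rho_\fc$ in $Q(H')$ costs $O_\prec(\theta)$ on $\Xi$. Theorem~\ref{thm:LSY} now yields
\[
\big\|\E[Q(H')\mid\mathcal F]-\mathfrak g_N(F_2)\big\|_{L^2}\prec\theta+N^{-c_1}.
\]
The number $\mathfrak g_N(F_2)$ is deterministic, so
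\[
\Cov\big(P(H^{(1)}),Q(H')\big)=\Cov\big(P(H^{(1)}),\,\E[Q(H')\mid\mathcal F]-\mathfrak g_N(F_2)\big).
\]
We conclude by Cauchy--Schwarz and $P(H^{(1)})\prec1$.
\end{proof}

\section{Comparison: proof of Proposition \ref{prop:comp}}\label{sec:comp}

We start with two deterministic estimates for $G=G(z)$, where $\eta=\Im z>0$. Suppose that $\Im z'>0$ and $|z'-z|\le2\eta$. We have $G(z')-G=(z'-z)G\big(I+(z'-z)G(z')\big)G$. Together with the Ward identity $\|Gu\|^2=\|G^*u\|^2=\Im G_{uu}/\eta$, this gives
\begin{equation}\label{eq:R1}
|G(z')_{uv}|\lesssim|G_{uv}|+\frac{\eta}{\Im z'}\big(\Im G_{uu}\,\Im G_{vv}\big)^{1/2}.
\end{equation}
Next let $G^h:=(H+hB_\nu-z)^{-1}$ for real $h$. We have $G^h=G-hGB_\nu G^h$, and \eqref{eq:l1} gives $\|B_\nu Gw\|_1\lesssim\|G\|_{\max}\|w\|_1$. Thus, whenever $|h|\,\|G\|_{\max}$ is below a small constant,
\begin{equation}\label{eq:R2}
\|B_\nu G^hv\|_1\le2\|B_\nu Gv\|_1,\qquad
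|G^h_{uv}-G_{uv}|\lesssim|h|\max_a|G_{ua}|\max_b|G_{bv}| .
\end{equation}

\begin{lemma}\label{lem:der}
For every fixed $k\ge0$ and every $1$-admissible $H$,
\[
\sup_{|h|\le N^{-1/4}}\big|\partial_h^kP(H+hB^{(1)}_\nu)\big|\prec1 .
\]
The left side is also bounded deterministically by a power of $N$. The same holds for $Q$, $B^{(2)}_\nu$ and $2$-admissible $H$.
\end{lemma}

\begin{proof}
We omit the superscripts. By inclusion--exclusion over coinciding indices, $P(H)$ is a fixed polynomial in linear statistics $\Tr f(N\rho_1(H-E))$ with $f\in C_c^\infty(\R)$. It suffices to treat one of them. Let
\[
\widetilde f(a+\ii b):=\chi(b)\sum_{l=0}^{k+1}f^{(l)}(a)\frac{(\ii b)^l}{l!},
\]
where $\chi$ is a smooth cutoff equal to $1$ near zero. Then $|\bar\partial\widetilde f(\zeta)|\lesssim|\Im\zeta|^{k+1}$, and the Helffer--Sj\"ostrand formula reads
\[
\Tr f\big(N\rho_1(H+hB_\nu-E)\big)=\frac1{\pi\rho_1}\int_\C\bar\partial\widetilde f(\zeta)\,\langle G^h(z')\rangle\,\dif^2\zeta,\qquad z':=E+\frac\zeta{N\rho_1}.
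\]
At $z=E+\ii N^{-1+\gamma}$, Proposition~\ref{prop:law} and \eqref{eq:R2} give $\sup_h\|G^h(z)\|_{\max}\lesssim1$ with very high probability. On this event, \eqref{eq:R1} gives $\|G^h(z')\|_{\max}\lesssim N^\gamma/|\Im\zeta|$ on the support of $\widetilde f$; for $\Im\zeta<0$ take adjoints. For $k\ge1$ and $G=G^h(z')$, \eqref{eq:l1} and the Ward identity imply
\[
|\partial_h^k\langle G\rangle|=k!\,\big|\langle G^2B_\nu(GB_\nu)^{k-1}\rangle\big|
\lesssim\frac1N\|G^2\|_{\max}\|G\|_{\max}^{k-1}\lesssim\frac{\|G\|_{\max}^k}{|\Im\zeta|}.
\]
So for every $k\ge0$ the differentiated integrand is $O(N^{(k+1)\gamma})$, and $\gamma$ is arbitrary. The trivial bound $\|G\|\lesssim N/|\Im\zeta|$ gives the deterministic estimate in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Replace $y_\nu$ by $y'_\nu$ one index at a time. There are at most $N^2$ steps, and every intermediate matrix is $2$-admissible. At the step $\nu$, let $\varphi(x,y)$ be the value of the product $PQ$ when the $\nu$-th coordinates of the two matrices are set to $x$ and $y$. The random function $\varphi$ is independent of $(x_\nu,y_\nu,y'_\nu)$, and these three variables are $O_\prec(1)$. By Lemma~\ref{lem:der}, the partial derivatives of $\varphi$ of order $k$ are $O_\prec(N^{-k/2})$, simultaneously for all $|x|,|y|\le N^{1/5}$.

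Expand $\varphi$ at the origin to fourth order and take expectations. By Lemma~\ref{lem:match} the terms of order at most two cancel, and
\[
\E\varphi(x_\nu,y_\nu)-\E\varphi(x_\nu,y'_\nu)\prec N^{-3/2}\frac t{\sqrt\alpha}+N^{-5/2}.
\]
Summing over $\nu$ gives the bound $t\sqrt{N/\alpha}+N^{-1/2}\lesssim N^{-\epsilon/4}$. The argument is unchanged when $P$ is replaced by $1$.
\end{proof}

\appendix

\section{Local law: proof of Proposition \ref{prop:law}}\label{app}

We omit $j$ throughout, and we write $\eta:=\Im z$ and $\Psi:=(N\eta)^{-1/2}$.

\subsection{The self-energy}
By \eqref{eq:l1} and Cauchy--Schwarz, $\|B_\nu u\|_1^2\lesssim\sum_{a,b}|(B_\nu)_{ab}||u_b|^2$. Hence
\begin{equation}\label{eq:sum1}
\sum_\nu\|B_\nu u\|_1^2\lesssim N\|u\|^2 .
\end{equation}
We also have
\begin{equation}\label{eq:Snorm}
\|\cS[R]\|\lesssim\|R\|_{\max},\qquad\|\cS[R]\|\lesssim\|R\|_\hs .
\end{equation}
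The first bound follows from \eqref{eq:sum1} and $|(B_\nu RB_\nu)_{uv}|\le\|R\|_{\max}\|B_\nu u\|_1\|B_\nu v\|_1$. The second follows from flatness, after splitting the Hermitian matrices $\Re R$ and $\Im R$ into positive and negative parts.

For bounded real weights $c_\nu$, let $\cS_c[R]:=N^{-1}\sum_\nu c_\nu B_\nu RB_\nu$.

\begin{lemma}\label{lem:K}
Let $u$ be a deterministic unit vector. There are deterministic vectors $p_{bd},q_{bd}$ of norm at most one, and weights $w\ge0$ with $\sum_{l\in\Z}w(l)\lesssim1$, such that
\[
K_b:=\frac1N\sum_\nu c_\nu(B_\nu)_{ub}B_\nu=\frac1N\sum_dw(b-d)\big(e_dp_{bd}^*+q_{bd}e_d^*\big).
\]
\end{lemma}

\begin{proof}
Let $\Omega:=\omega*\omega\in\ell^1(\Z^2)$. For all $a,b$ we have $|(B_\nu)_{ab}|\le\omega(a-i_\nu,b-k_\nu)+\omega(b-i_\nu,a-k_\nu)$. Since $\omega$ is even and symmetric in its two arguments, it follows that
\[
N|(K_b)_{a'b'}|\lesssim\sum_a|u_a|\,\Omega(a-a',b-b')+\sum_a|u_a|\,\Omega(a-b',b-a').
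\]
Split $NK_b$ into two matrices, dominated entrywise by the two terms. By Young's inequality, the $d$-th column of the first and the $d$-th row of the second have Euclidean norm at most $w(b-d):=C\sum_l\Omega(l,b-d)$.
\end{proof}

For any matrices $R$ and $T$, the lemma gives
\begin{equation}\label{eq:star}
(\cS_c[R]T)_{uv}=\sum_b(RK_bT)_{bv}=\frac1N\sum_{b,d}w(b-d)\big(R_{bd}T_{p_{bd}v}+R_{bq_{bd}}T_{dv}\big).
\end{equation}
In particular,
\begin{equation}\label{eq:prod}
R=O_\prec(\phi),\quad T=O_\prec(\psi)\qquad\Longrightarrow\qquad\cS_c[R]T=O_\prec(\phi\psi).
\end{equation}

\subsection{The approximate Dyson equation}

\begin{lemma}\label{lem:D}
Let $z\in\D_\gamma$, and suppose that $G=O_\prec(\Lambda)$ for a deterministic $\Lambda\in[1,N^{1/10}]$. Then
\[
D:=I+(z-A+\cS[G])G=O_\prec(\phi),\qquad\phi:=\Lambda^3\Psi^{1/3}.
\]
\end{lemma}

\begin{proof}
Put $c_\nu:=\E\xi_\nu^2$. By admissibility and \eqref{eq:prod}, replacing $(A,\cS)$ by $(A',\cS_c)$ changes $D$ by $O_\prec(N^{-1/4}\Lambda^2)$, which is $O_\prec(\phi)$. So we fix unit vectors $u,v$ and estimate
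\[
Z:=\big(I+(z-A'+\cS_c[G])G\big)_{uv}=\frac1{\sqrt N}\sum_\nu\xi_\nu(B_\nu G)_{uv}+(\cS_c[G]G)_{uv}.
\]
The Ward identity gives
\begin{equation}\label{eq:ward}
\|Gv\|\prec\Lambda\sqrt N\,\Psi .
\end{equation}

Regard $Z$ as a function of $H$ through its first expression. Let $\partial_Y$ be the derivative in the direction $Y$, extended complex-linearly in $Y$, so that $\partial_YG=-GYG$. If $Y$ is deterministic with bounded trace norm, then $GYG=O_\prec(\Lambda^2)$ and $GYGYG=O_\prec(\Lambda^3)$. This applies to $Y=B_\nu$ by \eqref{eq:l1}, and to $Y=NK_b$ by Lemma~\ref{lem:K}. For these directions \eqref{eq:prod} yields
\begin{equation}\label{eq:Zder}
Z\prec\Lambda^2,\qquad\partial_YZ\prec\Lambda^3,\qquad\partial_Y^2Z\prec\Lambda^4,
\end{equation}
and likewise for $\bar Z$. By \eqref{eq:R2}, these bounds hold simultaneously at all the matrices $H+hB_\nu$ with $|h|\le N^{-1/4}$.

For a centered real variable $\xi$, Taylor's formula at zero gives
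\[
\big|\E\xi f(\xi)-\E\xi^2\,\E f'(\xi)\big|\le\E\Big[\big(|\xi|^3+|\xi|\,\E\xi^2\big)\sup_{|a|\le|\xi|}|f''(a)|\Big].
\]
Fix an integer $p\ge2$ and let $\Pi:=Z^{p-1}\bar Z^p$. Apply this inequality to $\xi=\xi_\nu/\sqrt N$ and $f=(B_\nu G)_{uv}\Pi$, conditionally on the other coordinates, and sum over $\nu$. The terms of $f'$ in which $(B_\nu G)_{uv}$ is differentiated cancel $\E(\cS_c[G]G)_{uv}\Pi$. Therefore
\begin{equation}\label{eq:moment}
\E|Z|^{2p}=\E\sum_bG_{bv}\,\partial_{K_b}\Pi+\mathcal R,
\end{equation}
where $\mathcal R$ is the sum of the Taylor remainders.

Put $Z_+:=|Z|+\Lambda^3N^{-1/2}$, and note that $Z_+\prec\Lambda^2$. By \eqref{eq:ward} and \eqref{eq:Zder},
\[
\sum_bG_{bv}\,\partial_{K_b}\Pi\prec N^{-1/2}\|Gv\|\,\Lambda^3Z_+^{2p-2}\prec\Lambda^6\Psi Z_+^{2p-3}.
\]
The $\nu$-th remainder involves the matrices $H+hB_\nu$ with $|h|\le2|\xi_\nu|/\sqrt N\prec N^{-1/2}$. At these matrices $Z\prec Z_+$ by \eqref{eq:Zder}, where $Z_+$ is still evaluated at $H$. Hence $\Pi$ and its first two $h$-derivatives are $O_\prec(\Lambda^6Z_+^{2p-3})$. By \eqref{eq:R2}, the factor $(B_\nu G^h)_{uv}$ and its first two $h$-derivatives are $O_\prec(a_\nu)$, where
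\[
a_\nu:=|(B_\nu G)_{uv}|+\Lambda^2\|B_\nu u\|_1\|B_\nu Gv\|_1 .
\]
Cauchy--Schwarz, together with \eqref{eq:rankone}, \eqref{eq:sum1} and \eqref{eq:ward}, gives
\[
\sum_\nu a_\nu\lesssim\Lambda^2N\|Gv\|\prec\Lambda^3N^{3/2}\Psi .
\]
Each remainder also carries the factor $|\xi|^3+|\xi|\,\E\xi^2\prec N^{-3/2}$. Since $\Lambda^9\Psi=\phi^3$ and $Z_+\lesssim|Z|+\phi$, \eqref{eq:moment} becomes
\[
\|Z\|_{L^{2p}}^{2p}\prec\phi^3\,\E Z_+^{2p-3}\lesssim\phi^3\big(\|Z\|_{L^{2p}}+\phi\big)^{2p-3}.
\]
Thus $\|Z\|_{L^{2p}}\prec\phi$ for every $p$, and Markov's inequality gives $Z\prec\phi$.
\end{proof}

\subsection{Stability and induction on the scale}
Let $\Delta:=G-M$. By \eqref{eq:MDE},
\begin{equation}\label{eq:Delta}
\Delta=-MD+M\cS[\Delta]G,\qquad\text{that is,}\qquad\cL[\Delta]=J:=-MD+M\cS[\Delta]\Delta .
\end{equation}
Since $\cL[\Delta-J]=M\cS[J]M$, the bounds \eqref{eq:stab} and \eqref{eq:Snorm} give $\|\Delta-J\|_\hs\lesssim\|J\|_{\max}$. Inserting this into $\Delta-J=M\cS[J]M+M\cS[\Delta-J]M$, we obtain
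\begin{equation}\label{eq:inv}
\|\Delta-J\|\lesssim\|J\|_{\max}.
\end{equation}

Set $\delta:=\gamma/30$ and $\Lambda:=N^\delta$, so that $\phi\le N^{-2\delta}$ on $\D_\gamma$. We claim that on any region $\D_\gamma\cap\{\eta\ge\eta_*\}$ with $\eta_*\le1$,
\begin{equation}\label{eq:step}
G=O_\prec(\Lambda)\qquad\Longrightarrow\qquad\Delta=O_\prec(N^{-2\delta}).
\end{equation}
This claim proves the proposition. Its hypothesis is trivial for $\eta_*=N^{-\delta}$. Its conclusion gives $G=O_\prec(1)$, and then \eqref{eq:R1} gives the hypothesis with $N^{-\delta}\eta_*$ in place of $\eta_*$. A bounded number of steps covers $\D_\gamma$.

To prove \eqref{eq:step}, let $\mathbf 1$ be the indicator of the event $\{\|\Delta(z)\|_{\max}\le N^{-\delta}\}$. Suppose that $\mathbf 1\Delta=O_\prec(\psi)$ for a deterministic $\psi$; this holds for $\psi=\Lambda$. By \eqref{eq:star} and \eqref{eq:ward},
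\[
\mathbf 1\,(\cS[\Delta]\Delta)_{uv}\prec N^{-\delta}\psi+\frac\Lambda N\sum_d|\Delta_{dv}|\prec N^{-\delta}\psi+\Lambda^2\Psi .
\]
Lemma~\ref{lem:D} and \eqref{eq:inv} then give $\mathbf 1\Delta=O_\prec(N^{-\delta}\psi+N^{-2\delta})$. After three iterations,
\begin{equation}\label{eq:gap}
\mathbf 1\Delta=O_\prec(N^{-2\delta}).
\end{equation}

It remains to remove the indicator. At $\eta=\eta_0$ we have $\|M\|,\|G\|\le1/\eta_0$, so \eqref{eq:Delta} and \eqref{eq:Snorm} give
\[
\|\Delta\|_{\max}\le\|MD\|_{\max}+C\eta_0^{-2}\|\Delta\|_{\max}.
\]
If the constant $\eta_0$ is large enough, it follows that $\|\Delta\|_{\max}\prec N^{-2\delta}$ there. Now apply \eqref{eq:gap} on a grid of mesh $N^{-3}$ in the vertical segment from $\Re z+\ii\eta_0$ to $z$. With very high probability, $\|\Delta\|_{\max}$ avoids the interval $[N^{-3\delta/2},N^{-\delta}]$ at all grid points and starts below it. Since $\Delta$ is $2N^2$-Lipschitz, $\|\Delta\|_{\max}$ cannot cross this interval between neighboring grid points. Hence $\mathbf 1=1$ with very high probability, and \eqref{eq:gap} proves \eqref{eq:step}. \qed

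\end{document}
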